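\documentclass[leqno,english]{amsproc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{subsubsection}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title[Spheres looped beyond their dimension]{The mod $p$ cohomology of spheres looped beyond their dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

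\begin{document}

\begin{abstract}
Fresse has identified the mod $p$ cohomology of the completed loop space $\Omega^nS^{n-m}$ with the homology of a complex built from an $E_n$-operad. We compute this cohomology additively for every odd prime $p$, every $n$, and $1\leq m\leq 2p-4$. The answer is a product formula whose exponents are read from finite pieces of the lambda algebra. For $n=\infty$ we give these exponents in closed form, and we prove that the formula fails for some $m\leq 4p-2$. The main step is a degeneration theorem for the Adams spectral sequences of Brown--Gitler spectra.
\end{abstract}

\maketitle

\section*{Introduction}

We compute in this article the mod $p$ cohomology groups of $\Omega^nS^{n-m}$ for all $n$, in a range of positive values of $m$ which grows linearly with $p$.

For $m\leq 0$ these groups are classical~\cite{CLM}. For $m>0$, Fresse~\cite{Fresse} proves the identity
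\begin{equation}\label{FresseIdentity}
H^*(\widehat{\Omega^nS^{n-m}})=H_*(\widehat{\mathsf{E}}_n(x)^{\vee},\partial_m^{\vee}).
\end{equation}
The left-hand side is the continuous cohomology of the $n$-fold loop space of the $p$-profinite sphere. On the right, $\widehat{\mathsf{E}}_n(x)$ is the free complete $E_n$-algebra on a class of degree $-m$, and $\partial_m$ is a derivation obtained by obstruction theory. This complex is not of finite type, and its homology is not determined in~\cite{Fresse}. The complete calculations that we know concern $m=1$ (Hunter~\cite{Hunter}, at the prime $2$) and $m=2$, $n=\infty$ (Cohen--Peterson~\cite{CohenPeterson}). Zare~\cite{Zare} constructs families of classes for $n=\infty$ and larger $m$. At the prime $2$, Kuhn--McCarty~\cite{KuhnMcCarty} approximate the homology of infinite loop spaces by derived functors of destabilization, up to what they call rogue differentials.

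\medskip
Let $p$ be odd. Our answer is expressed with the lambda algebra $\Lambda$ of~\cite{SixAuthors}. This differential algebra is generated by letters $\lambda_i$ ($i\geq1$) and $\mu_i$ ($i\geq0$) of degree $2i(p-1)-\epsilon$, where $\epsilon=1$ for $\lambda_i$ and $\epsilon=0$ for $\mu_i$. Let $d$ be an odd integer or $\infty$, and let $k\geq0$. The empty word and the words whose indices $(i_1,\epsilon_1),\dots,(i_s,\epsilon_s)$ satisfy
\begin{equation}\label{Admissible}
2i_1<d,\qquad i_{j+1}\leq pi_j-\epsilon_j\quad(j<s),\qquad k\leq pi_s-\epsilon_s
\end{equation}
form a basis of a subquotient complex $\Lambda(d,k)$ of $\Lambda$ (see~\S\ref{Lambda}). For $k\geq1$ this complex is finite dimensional in each degree. We set
\begin{align*}
h_{2k}&=\dim H_{2k+m}\Lambda(d,k),\\
h_{2k-1}&=\rank\bigl(H_{2k-1+m}\Lambda(d,k-1)\rightarrow H_{2k-1+m}\Lambda(d,k)\bigr),
\end{align*}
where the map is induced by the projection. We write $\Omega_0^n$ for the base component of a loop space. For $d=\infty$, we read $\Omega^{d+m}S^d$ as $QS^{-m}$.

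\begin{mainthm}
Let $p$ be an odd prime and let $1\leq m\leq 2p-4$. Let $d\geq3$ be odd or infinite, and put $n=d+m$. Then
\begin{equation}\label{MainFormula}
\sum_j\dim H^j(\Omega^n_0S^{d};\FF)\,t^j
=\prod_{k\geq1}(1+t^{2k-1})^{h_{2k-1}}\Bigl(\frac{1-t^{2pk}}{1-t^{2k}}\Bigr)^{h_{2k}}.
\end{equation}
For finite $n$, this is the Poincar\'e series of both sides of~\eqref{FresseIdentity}. For $d=\infty$, the exponents are given by the closed formulas of Theorem~\ref{ClosedFormula}.

On the other hand, for $d=\infty$ there is an $m\leq4p-2$ for which~\eqref{MainFormula} is false.
\end{mainthm}

Even spheres are covered by Serre's $p$-local splitting $\Omega S^{2a}\simeq S^{2a-1}\times\Omega S^{4a-1}$, together with~\cite{CLM} for a factor which is not looped beyond its dimension. Thus, for each $m$, we obtain the cohomology groups of $\Omega_0^nS^{n-m}$ for all $n$ and all odd primes $p\geq m/2+2$. Our range consists of all the positive stems below that of $\alpha_1$. The last assertion of the theorem shows that it is optimal up to a factor of about two. We do not determine the first $m$ for which the formula fails, and we do not treat $p=2$.

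\medskip
We use Dieudonn\'e modules, as in the work of Goerss--Lannes--Morel~\cite{GLM,Goerss}, to turn an Adams tower of the sphere into a spectral sequence for the homology of its loop spaces. The difficulty is to prove that this spectral sequence degenerates in all degrees. For $d=\infty$, this amounts to the absence of rogue differentials in an odd primary counterpart of the setting of~\cite{KuhnMcCarty} (see also~\cite{Kuhn}). The $E_2$-term is dual to the homology of a complex due to Singer, Hung--Sum and Powell~\cite{Singer,HungSum,Powell}. We write this complex in terms of differential forms, and we show that its boundaries are the solutions of differential equations of order about $p^2$. Lannes' functor $T$ then excludes all differentials but one family, which we exclude with an Adams operation on $BP$.

We set up the spectral sequence in~\S\ref{SpectralSequence} and study the complex of forms in~\S\ref{Forms}. We prove the estimates on $T$ in~\S\ref{Estimates} and the stable degeneration theorem in~\S\ref{Degeneration}. We deduce~\eqref{MainFormula} in~\S\ref{FiniteSpheres}, and we establish the negative assertion in~\S\ref{Range}.

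\section*{Background and general conventions}

The prime $p$ is odd, homology has coefficients in $\FF$, and spaces are localized at $p$.

\subsubsection{Unstable modules}\label{Unstable}
We refer to~\cite{Schwartz} for this paragraph. Let $\A$ be the Steenrod algebra and $\U$ the category of unstable modules. The Brown--Gitler module $J(j)$ represents the functor $M\mapsto(M^j)^\vee$ on $\U$. It has rank one in its top degree $j$, its endomorphisms are scalars, and $J(2k+1)=\Sigma J(2k)$. For $k\geq 1$ we have an inclusion $\Sigma^2J(2k-2)\subset J(2k)$. It is an equality unless $k=pk'+e$ with $e\in\{0,1\}$. In that case the operation $\beta^eP^{k'}$ gives the Mahowald sequence
\begin{equation}\label{Mahowald}
0\rightarrow\Sigma^2J(2k-2)\rightarrow J(2k)\rightarrow\Sigma^eJ(2k')\rightarrow0.
\end{equation}

An \emph{even module} is an $\A$-module concentrated in even degrees. \emph{We divide the degrees of even modules by two}, and we write $M[c]=\Sigma^{2c}M$. The Frobenius functor $\Phi$ multiplies these degrees by $p$. We have $P^{pj}\Phi x=\Phi P^jx$, and the other reduced powers vanish on $\Phi M$.

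Let $V_r=(\ZZ/p)^r$. Lannes' functor $T_{V_r}$ is left adjoint to $H^*V_r\otimes-$ on $\U$. It is exact and commutes with $\Sigma$ and $\Phi$. For an even unstable module $M$, we write $\conn_rM\geq c$ when $T_{V_r}M$ vanishes in topological degrees $<2c$. This condition passes to subquotients and extensions. It implies $\conn_rM[1]\geq c+1$ and $\conn_r\Phi M\geq pc$.

\subsubsection{Dieudonn\'e modules}\label{Dieudonne}
A connected bicommutative Hopf algebra over $\FF$ is naturally the tensor product of an evenly graded Hopf algebra and of the exterior algebra on its odd primitives. Schoeller's exact equivalence~\cite{Schoeller} describes the even factor by abelian groups $\DD_k$, $k\geq1$, attached to the degrees $2k$. They come with operators $\Fr:\DD_k\rightarrow\DD_{pk}$ and $\Ve:\DD_{pk}\rightarrow\DD_k$ such that $\Fr\Ve=p$. The cokernel of $\Fr$ is the module of indecomposables, and the kernel of $\Ve$ is the module of primitives.

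The simple evenly graded Hopf algebras are the algebras $\FF[x]/x^p$. Hence the Poincar\'e series of any such Hopf algebra of finite type is a product of the form~\eqref{MainFormula}. The exponents are the dimensions of the modules of odd primitives and the lengths of the groups $\DD_k$. They are determined by the series.

For a double loop space $Y$, we write $\DD_kY$ for the groups associated to the homology of the base component. By~\cite{GLM,Goerss}, there is a finite spectrum $T(2k)$ with $H^*T(2k)=J(2k)$ such that
\[
\DD_k\Omega^\infty X=[T(2k),X]
\]
for every spectrum $X$. With $T(2k+1)=\Sigma T(2k)$, every morphism $J(j')\rightarrow J(j)$ is induced by a map $T(j)\rightarrow T(j')$.

\subsubsection{The lambda algebra}\label{Lambda}
The words which satisfy the middle condition of~\eqref{Admissible} form a basis of $\Lambda$. The differential raises the length by one. The words which also satisfy the first condition span a subcomplex $\Lambda(d)$. The basis words which violate the last condition span a differential left ideal $I_k$, generated by the letters with $pi-\epsilon<k$; this is the ideal used in~\cite{BrownGitler,RCohen}. We define $\Lambda(d,k)$ as the image of $\Lambda(d)$ in $\Lambda/I_k$.

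We use the unstable form of the Koszul complex (see~\cite{Priddy,HarperMiller}), which arises from the admissible bases of the free unstable modules. For $M\in\U$, it computes $\Ext^s_{\U}(\Sigma^d\FF,M)$ from the tensors $\nu\otimes y$, where $\nu\in\Lambda(d)$ has length $s$ and $y\in M$ has degree $d+s+\deg\nu$. The differential is
\begin{equation}\label{Koszul}
\nu\otimes y\mapsto\delta\nu\otimes y+\sum_i\pm\nu\lambda_i\otimes P^iy+\sum_i\pm\nu\mu_i\otimes\beta P^iy,
\end{equation}
where $\delta$ is the differential of $\Lambda$. The inclusion $\Lambda(d)\subset\Lambda$ induces the natural map from $\Ext_\U$ to $\Ext_\A$.

\section{A spectral sequence of Dieudonn\'e modules}\label{SpectralSequence}

We reduce our problem to the study of a spectral sequence of abelian groups. The first lemma is a form of the theory of Moore--Smith~\cite{MooreSmith}, which is used in~\cite{GLM} for infinite loop spaces.

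\begin{lemm}\label{Exactness}
Let $X\rightarrow Y\rightarrow Z$ be a twice looped fiber sequence, whose homotopy groups in positive degrees are finite $p$-groups.
\begin{enumerate}
\item The sequence $\DD_kX\rightarrow\DD_kY\rightarrow\DD_kZ$ is exact.
\item If $Y$ is contractible and $Z$ is connected, then the suspension $Q_jH_*X\rightarrow P_{j+1}H_*Z$ is injective for odd $j$ and surjective for even $j$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $Y$ and $Z$ are connected. Let $K$ and $C$ be the Hopf kernel and cokernel of $H_*X\rightarrow H_*Y$. The bar spectral sequence for $H^*Z$ is a spectral sequence of Hopf algebras with $E_2=C^\vee\otimes\Ext_K(\FF,\FF)$. By Borel's theorem, the second factor is free commutative on classes of filtration $1$ and on even classes of filtration $2$. We can take these classes primitive, since $p$ is odd. For $r=2$ we therefore have a decomposition
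\[
E_r=\textstyle\bigwedge(P_r)\otimes(C^{\mathrm{ev}})^\vee\otimes A_r
\]
with the following properties. The module $P_r$ consists of odd primitives of filtration $\leq1$. The algebra $A_r$ is generated by even primitives of positive filtration. The $p$th power map is injective on the primitives of $A_r$ of filtration $\geq r$.

Assume this for some $r$. If $d_r$ were non-zero on the even factors, then its value on an element of minimal bidegree would be an odd primitive of filtration $\geq2$, and there is none. The module $d_rP_r$ consists of primitives of filtration $r$ and $r+1$. The integers $p^ar$ and $p^c(r+1)$ are pairwise distinct, so $d_rP_r$ generates a polynomial Hopf subalgebra, over which $A_r$ is free. We get the same decomposition for $E_{r+1}$, with $P_{r+1}=P_r\cap\ker d_r$ and $A_{r+1}=A_r/(d_rP_r)$. Suppose that a primitive of filtration $\geq r+1$ has its $p$th power in this subalgebra. That power has filtration $>r+1$, so it is the $p$th power of a primitive of the subalgebra, and the two primitives agree. Thus the injectivity property persists.

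Consequently $(C^{\mathrm{ev}})^\vee$ survives, so $C^{\mathrm{ev}}$ injects into $H_*Z$, which proves (1). The even classes of filtration $1$ survive, and the odd generators of $E_\infty$ have filtration $\leq1$. These two facts are dual to (2).
\end{proof}

\subsubsection{The groups to be computed}\label{Groups}
We set $G(d;k,m)=\DD_k\Omega^{d+m}S^d$ and we call $m$ the \emph{stem}. For $k\geq2$, the double suspension from indecomposables to primitives defines a natural map $\sigma:\DD_{k-1}\Omega^2Z\rightarrow\DD_kZ$, with $\Ve\sigma=0$ and $\sigma\Fr=0$. By Lemma~\ref{Exactness}(2), we have for $m\geq1$
\begin{equation}\label{OddPart}
P_{2k-1}H_*(\Omega_0^{d+m}S^d)\simeq\operatorname{im}\bigl(\sigma:G(d;k-1,m+1)\rightarrow G(d;k,m-1)\bigr).
\end{equation}

For finite $d$, consider the Massey--Peterson tower of $S^d$ associated to a minimal projective resolution of $\Sigma^d\FF$ in $\U$ (see~\cite{MasseyPeterson,HarperMillerTowers}). It consists of principal fibrations with products of spaces $K(\FF,j)$ as fibers. By Lemma~\ref{Exactness}(1), the functors $\DD_k\Omega^n$, $n\geq2$, carry this tower to an exact couple. Since $\DD_kK(\FF,j)=J(2k)^j$, we get a spectral sequence
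\[
E_2^s(d;k,m)=\Ext^s_\U(\Sigma^d\FF,\Sigma^{d+m+s}J(2k))\Longrightarrow G(d;k,m).
\]
The differential $d_r$ raises $s$ by $r$ and lowers $m$ by one. For $m\geq0$, the homotopy groups of $\Omega_0^{d+m}S^d$ are finite. The looped tower is then pro-constant in homotopy, hence in homology, and the spectral sequence converges.

For $d=\infty$ we take the Adams spectral sequence for $[\Sigma^mT(2k),S^0]$, with $E_2^s=\Ext_\A^s(\FF,\Sigma^{m+s}J(2k))$. The usual map from the Massey--Peterson tower to the stable Adams tower induces a stabilization map of spectral sequences. The operator $\sigma$ also induces a map of spectral sequences, given on $E_2$ by the inclusion $\Sigma^2J(2k-2)\subset J(2k)$.

\begin{prop}\label{ETwo}
We have $E_2(d;k,m)=H_{2k+m}\Lambda(d,k)$, where $s$ corresponds to the length of words. The map $\sigma$ is induced by the projection $\Lambda(d,k-1)\rightarrow\Lambda(d,k)$.
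\end{prop}

\begin{proof}
Let $\pi_k:\Lambda(d)\otimes\Sigma^tJ(2k)\rightarrow\Lambda(d,k)$ be given by the coefficient of the top class. If $P^iy$ (respectively $\beta P^iy$) is a non-zero top class, then $pi\leq k$ (respectively $pi<k$) by instability. So the extra terms of~\eqref{Koszul} are sent into $I_k$, and $\pi_k$ is a chain map. We prove by induction on $k$ that it is a quasi-isomorphism for all $t\geq0$. The case $k=0$ is trivial, and nothing changes from $k-1$ to $k$ unless $k=pk'+e$ with $e\in\{0,1\}$.

In that case, let $\nu=\lambda_{k'}$ if $e=0$ and $\nu=\mu_{k'}$ if $e=1$. Right multiplication by $\nu$ identifies $\Lambda(d,k')$ with the kernel of $\Lambda(d,k-1)\rightarrow\Lambda(d,k)$ in the degrees which occur. Indeed the empty word occurs only when $2k'+t+e=d$, and then $\nu\in\Lambda(d)$. The formula for $\pi_k$ also defines a linear map to $\Lambda(d,k-1)$ which extends $\pi_{k-1}$. By~\eqref{Koszul}, its commutator with the differentials is, up to sign, the composite of the surjection of~\eqref{Mahowald}, of $\pi_{k'}$, and of the multiplication by $\nu$. We get a morphism of long exact sequences, and the five lemma applies. The case $d=\infty$ follows by passage to the colimit.
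\end{proof}

\subsubsection{Non-positive stems}\label{BaseCase}
Let $m=0$, or let $m\leq0$ and $d=\infty$. We associate the monomial $\beta^{\epsilon_s}Q^{i_s}\cdots\beta^{\epsilon_1}Q^{i_1}x$ to a word~\eqref{Admissible} of degree $2k+m$, where $x$ has degree $-m$. By~\cite{CLM}, these monomials enumerate the polynomial generators of $H_*\Omega_0^{d+m}S^d$ and their iterated $p$th powers in degree $2k$. Their number is therefore the length of $G(d;k,m)$. Hence $E_2=E_\infty$ in these stems.

We omit $d$ from the notation when $d=\infty$.

\begin{lemm}\label{LongSequence}
Let $k=pk'+e\geq2$ with $e\in\{0,1\}$. There is an exact sequence
\[
G(k-1,m+2)\xrightarrow{\sigma}G(k,m)\rightarrow G(k',m+e)\xrightarrow{\gamma}G(k-1,m+1)\xrightarrow{\sigma}G(k,m-1).
\]
It is compatible with the spectral sequences, where $\gamma$ raises $s$ by one, and it is given on $E_2$ by the long exact sequence of~\eqref{Mahowald}. For $e=0$ the second map is $\Ve$. For the other values of $k\geq2$, the map $\sigma$ is an isomorphism.
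\end{lemm}

\begin{proof}
Let $C$ be the fiber of the map $T(2k)\rightarrow\Sigma^2T(2k-2)$ which represents $\sigma$. Its cohomology is $\Sigma^eJ(2k')$, or zero in the last case. By the geometric boundary theorem~\cite[2.3.4]{Ravenel}, it suffices to prove $C\simeq\Sigma^eT(2k')$. Any map between these spectra which is non-zero in cohomology is an equivalence.

For $e=0$, the relation $\Ve\sigma=0$ lifts the map representing $\Ve$ to such a map $T(2k')\rightarrow C$. For $e=1$, the relation $\sigma\Fr=0$ factors the map representing $\Fr$ as $T(2pk')\rightarrow\Sigma^{-1}C\rightarrow T(2k')$. The first arrow vanishes in cohomology. If the second did too, then $\Fr$ would raise the Adams filtration by two. But $\Fr$ is non-zero on $\DD_{k'}QS^{2k'}$, while $E_2(pk',-2k')$ is spanned by the word $\mu_{k'}$ of length one.
\end{proof}

\section{The Singer complex and differential forms}\label{Forms}

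We need a second description of the stable $E_2$-term, in which the Steenrod operations are visible.

\subsubsection{The complex}\label{Complex}
We regard $H^*V_s$ as the algebra of polynomial differential forms in variables $v_1,\dots,v_s$, where $\beta(\dd v_a)=v_a$. The total power $g=\sum t^jP^j$ is the substitution $v_a\mapsto v_a+tv_a^p$. The Milnor primitives are, up to sign, the contractions with the vector fields $\sum_av_a^{p^j}\partial/\partial v_a$. We define the Dickson invariants by
\[
\prod_{v\in V_s^\vee}(X-v)=Q_0X+Q_1X^p+\dots+Q_sX^{p^s},\qquad Q_s=1.
\]
We have $Q_0=\pm L^{p-1}$, where the Moore determinant $L=\det(v_a^{p^j})_{0\leq j<s}$ is a product of linear forms, one on each line of $V_s^\vee$. For $i\in\ZZ$ we set
\[
C_s^b(i)=Q_0^{-i}\,\Omega^b(\FF[Q_0,\dots,Q_{s-1}]).
\]
A form which is homogeneous of degree $u$ in the $v_a$ and $\dd v_a$ is placed in degree $k=u-i$. Thus $C_s^b(i)$ is an even module, concentrated in degrees $k\equiv-i\pmod{p-1}$.

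The Dickson invariants of rank $s+1$ have the expression
\begin{equation}\label{Substitution}
Q'_0=\zeta Q_0,\qquad Q'_a=Q_{a-1}^p+\zeta Q_a\quad(1\leq a\leq s),
\end{equation}
where $\zeta=-\prod_{v\in V_s^\vee}(v_{s+1}-v)^{p-1}$. We define $\partial:C_{s+1}^{b+1}(i)\rightarrow C_s^b(i)$ by performing this substitution and taking the coefficient of $\dd\zeta/\zeta$. We write $B_s^b(i)$ for the boundaries and $H_s^b(i)$ for the homology.

\begin{prop}[{see~\cite[Theorem 1]{Powell} and~\cite{HungSum}}]\label{PowellTheorem}
We have
\[
E_2^s(k,m)^\vee=\bigoplus_{2i-b=m}H_s^b(i)^k,
\]
compatibly with Steenrod operations. In particular $H_s^b(i)$ is an even unstable module. The dual of $\sigma$ is induced by the inclusions $C_s^b(i-1)[-1]\subset C_s^b(i)$. For the grading of $\Ext_\A$ by the number of Bocksteins, the summand of index $(s,b)$ has degree $s-b$.
\end{prop}

\begin{proof}[Explanations]
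The left-hand side is the part of degree $2k$ of the $s$th derived functor of destabilization of $\Sigma^{-m-s}\FF$. Powell computes these derived functors, as $\A$-modules, by a functorial complex. In our case its $s$th term is the $m$-fold desuspension of the $GL_s$-invariant part of
\[
\mathfrak{e}^{-m-1}\,\FF[\mathfrak{e},Q_1,\dots,Q_{s-1}]\otimes\textstyle\bigwedge(\mathfrak{e}\,\dd Q_a/Q_0\mid0\leq a<s),\qquad\mathfrak{e}=L^{(p-1)/2}.
\]
Here we use that M\`ui's invariants $R_{s,a}$ are the forms $\pm\dd Q_a$. The part of even degree is $\bigoplus_{2i-b=m}C_s^b(i)$. The differential is the residue in the innermost Singer construction, which is $\partial$ up to sign. The inclusions are natural in the module and extend the identity of the zeroth term, so they induce the suspension maps of the derived functors. The construction is homogeneous for the Bockstein grading when we give degree $-1$ to the $\dd v_a$ and shift the $s$th term by $s$.
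\end{proof}

\subsubsection{Weights}\label{Weights}
For $1\leq a\leq s$ we put
\[
z_a=Q_a/Q_0,\qquad y_a=Q_{a-1}^p.
\]
We call a polynomial \emph{reduced} when all its exponents are $<p$. The ring $\FF[Q][Q_0^{-1}]=\FF[z][z_s^{-1}]$ is free over its subring of $p$th powers $\FF[y][y_1^{-1}]$, with the reduced monomials in $z$ as a basis.

We give \emph{weight} one to the $z_a$ and $\dd z_a$. So $Q_0$ has weight $-1$ and the other $Q_a$ have weight $0$. The weight of a form is congruent to its degree $u$ modulo $p$. Let $\iota$ be the contraction with $\sum z_a\partial/\partial z_a=-Q_0\partial/\partial Q_0$. This is the Bockstein, so it commutes with $\partial$ up to sign. We call a form \emph{horizontal} when $\iota$ annihilates it. For $s\geq 1$, the module $C_s^b(i)$ is spanned by all $b$-forms of weight $<i$ and by the horizontal $b$-forms of weight $i$.

Let $x_1,\dots,x_{s+1}$ denote the $z$-coordinates of rank $s+1$. Let $\omega$ be a $(b+1)$-form of rank $s+1$ and of weight $l+b$. We restrict $\omega$ and $\iota\omega$ to $x_{s+1}=1$, and we replace $x_a$ by $y_a$ and $\dd x_a$ by $\dd z_a$. This gives a bijection between such forms $\omega$ and pairs
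\[
\varphi\in\FF[y]\otimes\textstyle\bigwedge^{b+1}(\dd z),\qquad\psi\in\FF[y]\otimes\bigwedge^b(\dd z).
\]
The horizontal forms correspond to $\psi=0$. We put $\nabla=\sum_az_a\partial/\partial y_a$, where we treat $y$ and $z$ as independent variables.

\begin{lemm}\label{Formula}
We have $\partial\omega=0$ for $l<0$ and $\partial\omega=\pm\psi$ for $l=0$. For $1\leq l\leq p-1$ we have
\begin{equation}\label{Operator}
\pm\,l!\,\partial\omega=\nabla^{l-1}(\nabla\psi-l\,\iota\varphi).
\end{equation}
In particular $\partial\omega$ is homogeneous of degree $l$ in $z$ over $\FF[y]$.
\end{lemm}

\begin{proof}
With $\xi=1/(\zeta Q_0)$, the substitution~\eqref{Substitution} reads $x_a=z_a+\xi y_a$ and $x_{s+1}=\xi$. Since $y_a$ is a $p$th power, $\dd x_a=\dd z_a+y_a\dd\xi$. Let $\iota_y$ be the contraction $\dd z_a\mapsto y_a$. The coefficient of $\dd x_{s+1}$ in $\omega$ restricts to $\psi-\iota_y\varphi$. A coefficient function $f$ of $\omega$ is homogeneous of degree $l-1$, so $f(z+\xi y,\xi)=\xi^{l-1}f(y+z/\xi,1)$. For $l<0$ there is no residue. Otherwise Taylor's formula gives the residue $(\iota_y\nabla^l\varphi+\nabla^l(\psi-\iota_y\varphi))/l!$. We conclude with the relation $\nabla^l\iota_y=\iota_y\nabla^l+l\,\iota\nabla^{l-1}$.
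\end{proof}

\begin{lemm}\label{Kernel}
Let $1\leq l\leq p-2$.
\begin{enumerate}
\item Assume that $b\geq1$, or restrict to $\psi=0$. The operator~\eqref{Operator} is injective on pairs of reduced homogeneous polynomials with $\deg\psi=\deg\varphi+1>l$. We have $\partial\omega=0$ if and only if $\omega$ is a combination of polynomial forms in $x$ with coefficients in $\FF[Q_1'^p,\dots,Q_s'^p]$.
\item If $b=0$, then $\omega-\dd(\iota\omega)/l$ is horizontal and has the same boundary as $\omega$.
\end{enumerate}
\end{lemm}

\begin{proof}
Assertion (2) holds because exact $1$-forms have no residue.

For (1), note that the operator is linear over $\FF[y^p]$ and commutes with the $\partial/\partial y_a$. A non-constant reduced polynomial has a non-zero derivative. So it suffices to prove injectivity when $\deg\psi=l+1$. The expression $W(y;z)=\nabla\psi-l\,\iota\varphi$ then has degree $l$ in $y$ and is linear in $z$. Let $\widetilde W$ be its polarization in $y$. The equation $\nabla^{l-1}W=0$ reads $\widetilde W(y,z,\dots,z;z)=0$. It implies $W(z;z)=0$. Differentiating this identity in the direction $y$ gives $l\widetilde W(y,z,\dots,z;z)+W(z;y)=0$. Hence $W=0$.

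Thus $\partial_a\psi=l\,\iota_a\varphi$ for all $a$, where $\partial_a=\partial/\partial y_a$ and $\iota_a$ is the contraction with $\partial/\partial z_a$. The tensor $\iota_c\partial_a\partial_e\psi$ is then antisymmetric in $(c,a)$ and symmetric in $(a,e)$, so it vanishes. If $b\geq1$, all second derivatives of $\psi$ vanish, and $\psi=0$ because $2\leq l+1<p$. In both cases $\psi=0$, and therefore $\varphi=0$.

The operator vanishes on pairs with $\deg\psi<l$. For $\deg\psi=l$ its kernel is given by $\psi=\iota_y\varphi$. So the reduced solutions are the pairs for which $\varphi$ and $\psi-\iota_y\varphi$ have degree $\leq l-1$. These pairs correspond to the polynomial forms in $x$.
\end{proof}

\subsubsection{Generating series}
We can now count the boundaries. Fix $s\geq0$ and put $X_a=q^{p^s-p^a}$ for $0\leq a<s$, where $q$ is a variable. Let $U_s=\prod_a(1-X_a)^{-1}$. Let $e_{s,b}$ be the $b$th elementary symmetric function of the $X_a$. Let $\hat e_b$ and $\hat h_l$ be the elementary and complete symmetric functions of $X_0,\dots,X_{s-1},1$. We write $f^{[p]}(q)=f(q^p)$ and $Z=q^{1-p^{s+1}}$. For $l\geq1$ we set
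\begin{align*}
a_{l,b}&=Z^{l+b}\Bigl(U_se_{s,b+1}+U_s^{[p]}\sum_{c=1}^{l-1}(-1)^c\,\hat h_{l-1-c}\,\hat e_{b+1+c}\Bigr)^{[p]},\\
u_{l,b}&=Z^{l+b}\bigl((U_s-U_s^{[p]}\hat h_{l-1})\,\hat e_{b+1}\bigr)^{[p]}\quad(b\geq1),\\
u_{l,0}&=a_{l,0},\qquad u_{0,b}=Z^b(U_se_{s,b})^{[p]}.
\end{align*}
For $\tau=i-b\geq1$ we put $R_s^b(i)=u_{0,b}+\dots+u_{\tau-1,b}+a_{\tau,b}$. We put $R_s^b(i)=0$ if $i\leq b$, $b<0$ or $s<0$.

\begin{thm}\label{ClosedFormula}
Let $d=\infty$ and $m\leq2p-4$. The number $h_{2k}=h_{2k}(m)$ is the coefficient of $q^k$ in
\[
\sum_{s\geq0}\ \sum_{\substack{b\geq0\\2i-b=m}}q^{-i}\bigl(q^{-i(p^s-1)}U_se_{s,b}-R_s^b(i)-R_{s-1}^{b-1}(i)\bigr).
\]
Let $k\geq2$. If $k\not\equiv0,1\pmod p$, then $h_{2k-1}(m)=h_{2k}(m-1)$. If $k=pk'+e$ with $e\in\{0,1\}$, then $h_{2k-1}(m)$ is the finite sum
\[
\sum_{j\geq0}(-1)^j\bigl(h_{2k}(m-1-j)+h_{2k-2}(m-j)-h_{2k'}(m-1+e-j)\bigr).
\]
For $m\geq1$, we have $h_1=1$ if $m=2p-4$ and $h_1=0$ otherwise.
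\end{thm}

\begin{proof}
We count forms by their degree $u$. The forms $\omega$ of weight $l+b$ have the series $Z^{l+b}(U_s\hat e_{b+1})^{[p]}$, and the horizontal ones have the series $Z^{l+b}(U_se_{s,b+1})^{[p]}$. The polynomial forms have the series $Z^{l+b}(\hat h_{l-1}\hat e_{b+1})^{[p]}$. We count the horizontal polynomial forms with the Koszul complex of $\iota$, which is exact in positive weight.

By Lemma~\ref{Kernel}, $u_{l,b}$ counts the boundaries of all forms of weight $l+b$, and $a_{l,b}$ counts those of the horizontal forms. The boundaries for distinct $l$ are independent by Lemma~\ref{Formula}. So $R_s^b(i)$ is the series of $B_s^b(i)$ when $i-b\leq p-2$, which covers all terms of our sum. The first formula now follows from Propositions~\ref{ETwo} and~\ref{PowellTheorem}. The formulas for $k\geq2$ follow from the long exact sequence of~\eqref{Mahowald}. The only possible contribution to $h_1$ is the word $\lambda_1$.
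\end{proof}

\section{Connectivity and detection}\label{Estimates}

We show that certain parts of $H_{s}^{b}(i)$ satisfy $\conn_r>p^2$ when $s\geq r+2$. We then show that modules with this property map trivially to the homology in rank $r$.

\begin{lemm}\label{VanishingOrder}
Let $c=b-i\geq1$. Then $C_s^b(i)$ is unstable. We have $\conn_rC_s^b(i)\geq cp-1$ if $s\geq r+1$, and $\conn_rC_s^b(i)\geq cp^2-p-1$ if $s\geq r+2$.
\end{lemm}

\begin{proof}
The forms $\theta_j=\dd Q_j/Q_0$ satisfy $\sum_j\theta_jv_a^{p^j}=-\dd v_a$. By Jacobi's formula for the minors of an inverse matrix, any product of the $\theta_j$ has denominator at most $L$. The elements of $C_s^b(i)$ are polynomial combinations of such products multiplied by $Q_0^c$. Hence their coefficients on the basis $\dd v_I$ are polynomials divisible by $L^{(p-1)c-1}$. These coefficients embed $C_s^b(i)$ into a sum of copies of $\FF[v][c]$.

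The module $T_{V_r}\FF[v]$ is a product of copies of $\FF[v]$ indexed by the linear maps $\phi:V_r\rightarrow V_s$. The unit of the adjunction sends $f$ to its Taylor expansions $f(\phi v'+v)$. If $s\geq r+e$, then at least $(p^e-1)/(p-1)$ factors of $L$ vanish on the image of $\phi$. By exactness of $T_{V_r}$, we get
\[
\conn_rC_s^b(i)\geq c+((p-1)c-1)\frac{p^e-1}{p-1}=cp^e-\frac{p^e-1}{p-1}.\qedhere
\]
\end{proof}

\subsubsection{Thin forms}\label{Thin}
Let $0\leq\tau=i-b\leq p-3$. We define $N_s^b(i)\subset C_s^b(i)$ as the $\FF[y]$-module generated by the polynomial $b$-forms in $z$ with coefficients of degree $<\tau$, and by the horizontal ones with coefficients of degree $\tau$. We call its elements \emph{thin}. Since $y_1N_s^b(i)\subset C_s^b(i-p)$, Lemmas~\ref{Formula} and~\ref{Kernel} show that thin forms are cycles and that boundaries are thin.

The thin forms make a submodule. To see this, apply $g$ to the relation $v+\sum_az_av^{p^a}=0$ and use $v^{p^{s+1}}=-\sum_ay_av^{p^a}$. With $z_0=1$, we get
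\begin{equation}\label{Affine}
z_a=g(z_a)+t^{p^{a-1}}g(z_{a-1})-t^{p^s}y_a\,g(z_s).
\end{equation}
So $g$ acts on $z$ by an affine substitution with coefficients in $\FF[y][[t]]$, and the linear part of this substitution commutes with $\iota$. We set $\bar N_s^b(i)=N_s^b(i)/B_s^b(i)\subset H_s^b(i)$.

\begin{lemm}\label{ThinConnectivity}
If $1\leq i-b\leq p-3$ and $s\geq r+2$, then $\conn_r\bar N_s^b(i)>p^2$.
\end{lemm}

\begin{proof}
Put $\tau=i-b$. The hypothesis forces $p\geq5$.

\emph{Step 1: we have $\conn_r\bar N_s^b(i)\geq2$ for all $r$ and $s$.}
It suffices to prove that $\bar N_s^b(i)[-2]$ injects into the unstable module $H_s^b(i+2)$. We separate the degrees in $z$ by Lemma~\ref{Formula}. What remains to be shown is this: if $\omega$ has weight $i$ and $\partial\omega$ is horizontal, then $\partial\omega$ is the boundary of a horizontal form of weight $i$. For $b=0$ this is Lemma~\ref{Kernel}(2). For $b\geq1$, the form $\iota\omega$ is a horizontal cycle, and Lemma~\ref{Kernel}(1) applies to it with $l=\tau+1$. By exactness of the Koszul complex, $\iota\omega=\iota\eta$, where $\eta$ is a combination of polynomial forms of weight $i$ with coefficients in $\FF[Q_1'^p,\dots,Q_s'^p]$. Then $\omega-\eta$ is horizontal and $\partial\eta=0$.

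\emph{Step 2: restriction to $Q_0=0$.}
For $s\geq1$ and $\omega\in C_s^b(j)$, let $\rho(\omega)$ be the restriction of $z_1^{-j}\omega$ to the divisor $Q_0=0$, with $Q_a$ renamed $Q_{a-1}$. This gives a surjection
\[
\rho:C_s^b(j)\rightarrow\Phi C_{s-1}^b(j),
\]
a version of the maps of Zarati used in~\cite{Powell}. Its kernel $W$ consists of the forms of weight $<j$. We have $\iota W\subset C_s^{b-1}(j-1)$, and we get a surjection
\[
\rho'=\rho\iota:W\rightarrow(\Phi C_{s-1}^{b-1}(j-1))[-1]
\]
with kernel $C_s^b(j-1)$. Up to sign, $\rho'(\omega)$ is the residue of $z_1^{1-j}\omega$ along $Q_0=0$.

Both maps commute with reduced powers. Indeed $g(z_1)/z_1\equiv1$ modulo $Q_0$ by~\eqref{Affine}, and restriction to a hyperplane of $V_s$ identifies $\FF[Q]/(Q_0)$ with the $p$th powers in the Dickson algebra of rank $s-1$. Both maps commute with $\partial$ up to sign, because setting $Q_0=0$ in~\eqref{Substitution} gives the same substitution with shifted indices. Both maps send thin forms to thin forms, because $\rho$ evaluates a horizontal polynomial form of weight $j$ at $z_1=1$.

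\emph{Step 3: conclusion.}
We filter $\bar N_s^b(i)$ by the images of the submodules
\[
N_s^b(i)\cap C_s^b(j)=N_s^b(j)+y_1N_s^b(i),\qquad b\leq j\leq i.
\]
We have $N_s^b(b)\subset B_s^b(i)$ by the case $l=0$ of Lemma~\ref{Formula}. So the bottom piece is a subquotient of $C_s^b(i-p)[-p]$. We apply Lemma~\ref{VanishingOrder} with $c=p-\tau\geq3$. The bottom piece has $\conn_r\geq2p-1$ if $s\geq r+1$, and $\conn_r\geq3p^2-2p-1$ if $s\geq r+2$.

Since $\rho$ and $\rho'$ are surjective chain maps, they are surjective on boundaries. So each further layer is an extension of subquotients of
\[
(\Phi\bar N_{s-1}^b(j))[j-i]\quad\text{and}\quad(\Phi\bar N_{s-1}^{b-1}(j-1))[j-i-1],\qquad b<j\leq i.
\]
The shifts are at least $-(p-3)$. For $s\geq r+1$, Step 1 now gives $\conn_r\bar N_s^b(i)\geq2p-(p-3)=p+3$. For $s\geq r+2$, this bound gives in turn $\conn_r\bar N_s^b(i)\geq p(p+3)-(p-3)>p^2$.
\end{proof}

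In the next statement, differential operators have rational coefficients and may involve divided derivatives. Their order does not depend on whether we use the coordinates $v$, $Q$ or $z$, because the corresponding field extensions are separable.

\begin{lemm}\label{Equations}
Let $1\leq\tau=i-b\leq p-2$. Then $B_s^b(i)$ is the common kernel in $C_s^b(i)$ of a family of differential operators of order $\leq p^2+\tau$.
\end{lemm}

\begin{proof}
We expand a form as $\sum\omega_{\alpha,I}(y)z^\alpha\dd z_I$ with $z^\alpha$ reduced. The derivatives of order $\tau+1$ in $z$ vanish if and only if $\omega_{\alpha,I}=0$ for $|\alpha|>\tau$. On the forms which satisfy this condition, Taylor's formula extracts the $\omega_{\alpha,I}$ by operators of order $\leq\tau$. These coefficients lie in $\FF[y]$, because $y_1^{-1}$ has weight $p>\tau$. On $p$th powers, $\partial/\partial y_a$ is the $p$th divided derivative with respect to $Q_{a-1}$, which has order $p$.

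It therefore suffices to prove that, for $1\leq l\leq\tau$, the image of~\eqref{Operator} is defined by equations of order $\leq p$ in the $\partial_a=\partial/\partial y_a$. Here we impose $\psi=0$ if $l=\tau$. We may also do so if $b=0$, by Lemma~\ref{Kernel}(2).

Let $S=\FF[\partial_1,\dots,\partial_s]/(\partial_a^p)$. The $S$-module $\FF[y]$ is free, hence injective, and the reduced polynomials form the graded dual of $S$. Our operator is $\Hom_S(\chi,\FF[y])$ for a map $\chi:F_1\rightarrow F_0$ of graded free modules. The module $F_0$ is generated in degree $0$ (for $\psi$) and degree $1$ (for $\varphi$), and $F_1$ is generated in degree $l$. By Lemma~\ref{Kernel}(1), $\coker\chi$ vanishes in degrees $>l$. Since $\Tor_2^S(\FF,\FF)$ lies in degrees $2$ and $p$, the module $\Tor_2^S(\coker\chi,\FF)$ lies in degrees $\leq l+p$. So $\ker\chi$ is generated in degrees $\leq l+p$. Its generators are operators of order $\leq p$, and their common kernel is the image of our operator, by injectivity of $\FF[y]$.
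\end{proof}

The arguments about localized modules in the next proof are in the spirit of~\cite{DwyerWilkerson}.

\begin{prop}\label{Detection}
Let $1\leq i-b\leq p-2$, and let $M$ be an even unstable module with $\conn_sM>p^2$. Then every morphism $M\rightarrow C_s^b(i)/B_s^b(i)$ is zero.
\end{prop}

\begin{proof}
Write $C$ and $B$ for these modules. Put $R=\FF[v][L^{-1}]$ and $K=\FF(v)$. Let $W$ be the module of $b$-forms in new variables $h_1,\dots,h_s$, modulo the coefficients of degree $>p^2+i-b$. We grade it as in~\S\ref{Complex}, so that it lies in degrees $\leq p^2$. The jet map
\[
j:C\rightarrow R\otimes W,\qquad\sum f_I(v)\,\dd v_I\mapsto\sum f_I(v+h)\,\dd h_I,
\]
commutes with reduced powers.

We claim that $K\cdot j(B)=K\otimes W'$ for a submodule $W'\subset W$. The substitution $g_a:v\mapsto v+tv^{p^a}$ is a power series in Steenrod operations, so it preserves the $K[[t]]$-span of $j(B)$. For large $a$, it acts trivially on $W$. It therefore fixes every entry $f\in K$ of the reduced echelon basis of $K\cdot j(B)$. Such an $f$ is annihilated by the vector fields $\sum_cv_c^{p^a}\partial/\partial v_c$ for all large $a$, and these span all derivations. So $f$ is a $p$th power. Its $p$th root is fixed as well, and by iteration $f\in\FF$. This proves the claim.

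By Lemma~\ref{Equations}, a form whose jet lies in $K\cdot j(B)$ belongs to $B$. Hence $C/B$ embeds into $R\otimes W/W'$. We filter $W/W'$ by degree. A non-zero morphism $M\rightarrow C/B$ then yields a non-zero morphism $M\rightarrow R[c]$ with $c\leq p^2$.

Let $f/f'$ be an element of its image, in lowest terms. Then $g(f/f')\in R[t]$, because $M$ is unstable. Suppose that a linear form, say $v_1$, divides $f'$. The specialization $t=-v_1^{1-p}$ annihilates $g(f')$, hence also $g(f)$. So $f(0,v_2-v_1^{1-p}v_2^p,\dots)=0$. This forces $v_1$ to divide $f$, which is absurd. We thus have a non-zero morphism $M\rightarrow\FF[v][c]\subset\Sigma^{2c}H^*V_s$. By adjunction, $T_{V_s}M$ is non-zero in degree $2c$, contrary to the hypothesis.
\end{proof}

\section{Degeneration in the stable case}\label{Degeneration}

We assume $d=\infty$ in this section. We first prove the statement which handles the one family of differentials left by the estimates of~\S\ref{Estimates}.

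\begin{lemm}\label{BPLemma}
Let $0<j<p$. An element $\eta\in G(k,2j)$ which is detected by a non-zero class of the summand $b=0$ of $E_2$ is not in the image of $\Ve$.
\end{lemm}

\begin{proof}
Let $u:G(k,2j)\rightarrow\DD_k\underline{BP}_{-2j}$ be induced by the unit of $BP$. We first show that $u\Ve=0$. Put $a=1+p$. The stable Adams operation $\psi^a$ is a ring automorphism of $BP$. It multiplies $\pi_{2c}$ by $a^c$, and it sends the orientation $x$ to $[a](x)/a$. The operations $a^c\psi^a$ on the spaces $\underline{BP}_{2c}$ define an endomorphism of the Hopf ring $H_*\underline{BP}_{2*}$. This endomorphism fixes the classes of the coefficient ring. It fixes the image of $H_*\mathbb{C}P^\infty$ too, since $a\equiv1$ modulo $p$. These classes generate the Hopf ring~\cite{RavenelWilson}, so the endomorphism is the identity.

As $\psi^a$ fixes the unit, $a^{-j}-1$ annihilates the image of $u$. This number has $p$-adic valuation one. Hence $\Fr u\Ve=pu=0$. The base component of $\underline{BP}_{-2j}$ has polynomial homology~\cite{Wilson}, so $\Fr$ is injective there, and $u\Ve=0$.

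We now show that $u(\eta)\neq0$. The Adams $E_2$-term for maps from $T(2k)$ to $BP$ is $\Ext_{\mathcal E}(\FF,J(2k))$, where $\mathcal E$ is the exterior algebra on the Milnor primitives. By Miller's theorem~\cite[\S2.4]{Schwartz}, we have
\[
\textstyle\bigoplus_kJ(2k)=\FF[x_0,x_1,\dots]\otimes\bigwedge(t_0,t_1,\dots),
\]
with $x_c$ of cohomological degree $2$ and $t_c$ of degree $1$. The $e$th Milnor primitive sends $t_c$ to $\pm x_{c-e}^{p^e}$. So these $\Ext$ groups form the Koszul homology of the sequence $r_c=\sum_{e\leq c}\pm w_ex_{c-e}^{p^e}$ in $\FF[w,x]$.

If $w_e$ and $x_{e'}$ are the first non-zero coordinates of a point, then $r_{e+e'}$ does not vanish at that point. Hence $r_0,\dots,r_c$ define a variety of codimension $c+1$, and the sequence is regular. Thus $\Ext_{\mathcal E}$ is a quotient of $\FF[w,x]$. It lies in even stems, so this Adams spectral sequence collapses. Moreover its Bockstein degree equals its homological degree. By the Cartan--Eilenberg spectral sequence, the part of $\Ext^s_\A$ of Bockstein degree $s$ injects into $\Ext^s_{\mathcal E}$. This part is the summand $b=0$.
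\end{proof}

\begin{thm}\label{StableDegeneration}
For every $k\geq1$, no non-zero differential of the Adams spectral sequence for $[\Sigma^*T(2k),S^0]$ has its target in a stem $m\leq2p-4$.
\end{thm}

\begin{proof}
We argue for all $k$ at once, by induction on $m$ and then on $r$. By~\S\ref{BaseCase} we may assume $m\geq1$. The induction hypothesis gives $E_2=E_\infty$ in stems $<m$ and $E_r=E_2$ in stem $m$. In stem $m+1$, it shows that $E_r$ is a quotient of $E_2$. So $d_r$ is dual to a family of maps, defined in positive degrees,
\[
f:H_{s+r}^{b'}(i')\rightarrow H_s^b(i),\qquad2i'-b'=m,\quad2i-b=m+1.
\]
The differential $d_r$ commutes with the maps between the spectra $T(j)$. Consequently:
\begin{itemize}
\item $f$ commutes with reduced powers;
\item $f$ vanishes on the image of $H_{s+r}^{b'}(i'-1)$, because no differential enters stem $m-2$;
\item the Milnor primitives $H_s^b(i)\rightarrow H_s^{b-1}(i-1)$ annihilate the image of $f$, because no differential leaves stem $m$.
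\end{itemize}
Put $\tau=i-b$. Since $2\tau+b=m+1\leq2p-3$, we have $\tau\leq p-2$.

\emph{Case 1: $\tau\leq0$.}
Then $b\geq2$, and $B_s^b(i)$ and $B_s^{b-1}(i-1)$ vanish by Lemma~\ref{Formula}. So the image of $f$ consists of $b$-forms which are annihilated by the contractions with all the fields $\sum_av_a^{p^j}\partial/\partial v_a$. Such forms are zero.

We now assume $\tau\geq1$, so that $b\leq2p-5$. If $f\neq0$, then $i'=i+j(p-1)$ for an integer $j$, by~\S\ref{Complex}. We get $b'=b+1+2j(p-1)$, and therefore $j\geq0$.

\emph{Case 2: $j\geq1$.}
We have $b'-i'\geq p-\tau\geq2$. Since $r\geq2$, Lemma~\ref{VanishingOrder} gives $\conn_sH_{s+r}^{b'}(i')\geq2p^2-p-1>p^2$. So $f=0$ by Proposition~\ref{Detection}.

\emph{Case 3: $j=0$.}
We have $i'=i$ and $0\leq i-b'\leq p-3$. The map $f$ vanishes on thin forms. This follows from Lemma~\ref{ThinConnectivity} and Proposition~\ref{Detection} if $i>b'$, and there is no non-zero thin form if $i=b'$.

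By Lemma~\ref{Formula}, the weight components of a cycle of $C_{s+r}^{b'}(i)$ are cycles. Those of weight $<i-1$ lie in $C_{s+r}^{b'}(i-1)$. That of weight $i$ is horizontal, hence thin by Lemma~\ref{Kernel}. That of weight $i-1$ is horizontal if $i=b'$, and then lies in $C_{s+r}^{b'}(i-1)$. It is thin if $i>b'\geq2$. So $f$ can be non-zero only when $b'=1$ and $2\leq i\leq p-2$, and only on forms of weight $i-1$. These have degree $k\equiv-1$ modulo $p$.

\emph{The remaining family.}
Suppose that $k=pk'-1$ and $m=2i-1$, and that $z\neq0$ is a value of $d_r$ in $E_2(k,m)$. We have seen that $z$ lies in the summand $b=1$ and that $\sigma z=0$. We use the exact sequence of Lemma~\ref{LongSequence},
\[
G(pk',m-1)\xrightarrow{\Ve}G(k',m-1)\xrightarrow{\gamma}G(k,m)\xrightarrow{\sigma}G(pk',m-2),
\]
and its counterpart on $E_2$. We have $z=\gamma y$ for some $y\in E_2(k',m-1)$. We may take $y$ in the summand $b=0$, because $\gamma$ raises $s$ by one and preserves the Bockstein degree. The class $y$ detects an element $\eta$. Since $z$ is a boundary, $\gamma\eta$ has higher filtration than $z$.

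If $\gamma\eta\neq0$, let $z_1\in E_2$ detect it. We have $\sigma z_1=0$, because $\sigma\gamma\eta=0$ and $E_2=E_\infty$ in stem $m-2$. So $z_1=\gamma y_1$, where $y_1$ has higher filtration than $y$. We subtract from $\eta$ an element detected by $y_1$, which raises the filtration of $\gamma\eta$. After finitely many steps $\gamma\eta=0$, and $\eta$ is still detected by $y$. Then $\eta\in G(k',2(i-1))$ is in the image of $\Ve$. This contradicts Lemma~\ref{BPLemma}.
\end{proof}

\section{Spheres of finite dimension}\label{FiniteSpheres}

We transfer the degeneration theorem to $S^d$ by showing that the targets of all differentials lie in a stable range. For finite $d$ we write $d=2K+1$, with $K\geq1$.

\begin{lemm}\label{StableRange}
Suppose that $E_2^s(d;k,m_0)\neq0$ for some $m_0\geq0$. Then $\Lambda(d,k)$ and $\Lambda(\infty,k)$ agree in all lengths $>s$ and all degrees $2k+m$ with $m\leq2p-3$.
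\end{lemm}

\begin{proof}
A word of length $s$ in $\Lambda(d)$ has degree at most $2K(p^s-1)$. Hence $k<Kp^s$.

Consider a basis word of $\Lambda(\infty,k)$ of length $u>s$ and degree $2k+m$. Let $n_j$ be the degree of its first $j$ letters. Summing the inequalities~\eqref{Admissible} from $j$ to $u$ gives $n_u-n_{j-1}\geq2k-2i_j+\epsilon_j$, that is, $2i_j\geq n_{j-1}-m+\epsilon_j$. It follows that $n_j-m\geq p(n_{j-1}-m)$. So $2k\geq p^{u-1}(n_1-m)$. If $i_1>K$, then $n_1-m\geq2K(p-1)$, and we get $k\geq K(p-1)p^s$, a contradiction.
\end{proof}

\begin{prop}\label{UnstableDegeneration}
For odd $d\geq3$ and for $d=\infty$, no non-zero differential enters a stem $0\leq m\leq2p-4$. In these stems, $G(d;k,m)$ has length $h_{2k}$.
\end{prop}

\begin{proof}
By~\S\ref{BaseCase} and Theorem~\ref{StableDegeneration}, we may assume that $m\geq1$ and that $d$ is finite. Take a non-zero differential $d_r$ into stem $m$, with $m$ and then $r$ minimal. Let $s$ be the filtration of its source. Its target lies in $E_r^{s+r}=E_2^{s+r}$. Since $s+r-1>s$, Lemma~\ref{StableRange} shows that this group injects into the stable $E_2$-term. This contradicts Theorem~\ref{StableDegeneration}.
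\end{proof}

\begin{prop}\label{SuspensionRank}
For $1\leq m\leq2p-4$ and $k\geq2$, the image in~\eqref{OddPart} has dimension $h_{2k-1}$.
\end{prop}

\begin{proof}
Let $\sigma_2$ be the map induced on $E_2$. All classes in stem $m+1$ are permanent cycles, and $E_2=E_\infty$ in stem $m-1$. So every non-zero homogeneous class in the image of $\sigma_2$ detects an element of the image of $\sigma$. It remains to prove that a class $z$ which detects a non-zero element $\sigma\eta$ lies in the image of $\sigma_2$.

Let $d=\infty$. We may assume $k=pk'+e$ with $e\in\{0,1\}$. The element $\sigma\eta$ vanishes in $G(k',m-1+e)$, where $E_2=E_\infty$. So $z$ vanishes in $E_2(k',m-1+e)$, and we conclude by exactness.

Let $d$ be finite, and let $s$ and $u\geq s$ be the filtrations of $\eta$ and $z$. The claim is clear if $u=s$, so assume $u>s$. By the stable case, the stabilization of $z$ is in the image of $\sigma_2$. The projection $\Lambda(\infty,k-1)\rightarrow\Lambda(\infty,k)$ is surjective. So a cycle which represents $z$ lifts to a cycle of length $u$ in $\Lambda(\infty,k-1)$. This lift lies in $\Lambda(d,k-1)$, by Lemma~\ref{StableRange} applied to the class which detects $\eta$.
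\end{proof}

We now obtain~\eqref{MainFormula} from~\S\ref{Dieudonne}. The even exponents are given by Proposition~\ref{UnstableDegeneration}, and the odd exponents for $k\geq2$ by Proposition~\ref{SuspensionRank}. In degree one, $\pi_{d+m+1}(S^d)\otimes\FF$ has rank one for $m=2p-4$ and vanishes for smaller $m\geq 1$. This agrees with $h_1$, to which only $\lambda_1$ contributes.

In our range, the $n$-fold loop space of the $p$-completed sphere is connected and has finite homotopy groups. Its continuous cohomology is therefore $H^*(\Omega^n_0S^d)$. Thus~\eqref{MainFormula} is also the Poincar\'e series of~\eqref{FresseIdentity}.

\section{The range of validity}\label{Range}

We finally prove the last assertion of the main theorem.

\begin{prop}
For $d=\infty$, formula~\eqref{MainFormula} fails for some $m$ with $2p-3\leq m\leq4p-2$.
\end{prop}

\begin{proof}
Suppose not. By~\S\ref{Dieudonne}, $G(k,m)$ then has length $h_{2k}$ for all $k\geq1$ and $m\leq4p-2$. So no differential enters these stems.

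Let $B=\Sigma^\infty B\ZZ/p$. For each $k\geq1$, choose a map $T(2k)\rightarrow B$ which is non-zero on $H_{2k}$. The resulting morphism $H^*B\rightarrow\prod_kJ(2k)$ is injective, since the Bockstein is injective in odd degrees. It splits, because $H^*B$ is injective in $\U$. By naturality, no differential enters a stem $\leq4p-2$ in the Adams spectral sequence for $[\Sigma^*B,S^0]$.

By the Segal conjecture for $\ZZ/p$ and its algebraic form~\cite{AGM}, this spectral sequence has, in each positive stem, the same abutment and the same $E_2$-term (up to a shift of filtration) as the Adams spectral sequence for $\pi_*(B\vee S^0)$. Comparing orders, we find that no differential enters stem $4p-2$ in the Adams spectral sequence of $B$.

The class $v^{2p-1}\dd v\in H^{4p-1}B$ is indecomposable over $\A$, because $P^1v^p=0$ and $P^2v=0$. It defines a class of filtration zero in stem $4p-1$, which must survive. So the top cell of the lens space of dimension $4p-1$ splits off stably. By~\cite{Atiyah}, the tangent bundle of this lens space is $J$-trivial. This bundle is stably $2p$ times the canonical complex line bundle, whose $J$-order is $p^2$ by~\cite{KMT}. This is a contradiction.
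\end{proof}

\end{document}
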